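# Mixed QCD–electroweak logarithms in the irreducible background to vector-boson scattering into Z bosons at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The process $pp\to e^+e^-\mu^+\mu^-jj+X$ is dominated by its QCD-induced component, whose QCD and electroweak corrections both become large at high energies. Next-to-leading-order calculations do not determine how the two should be combined. We derive all electroweak logarithms $L=\ln(Q^2/M_W^2)$ of the cross section at the next order, $\mathcal O(\alpha_s^3\alpha^5)$, for hard jets, isolated transverse Z bosons and two generations of massless quarks. The coefficients of $L^3$, $L^2$ and $L$ are reduced to a next-to-leading-order QCD calculation and to collinear functions given in closed form. The cubic term is negative and is absent from both the additive and the multiplicative combination. The quark-jet function is confirmed, down to the single logarithm, by an independent calculation of real boson emission.

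## 1 Introduction

Measurements of vector-boson scattering (VBS) at the Large Hadron Collider (LHC) can only be as accurate as the predictions for the backgrounds that share their final state. This matters most for Z-boson pairs, where QCD-induced production remains larger than the electroweak (EW) signal after typical VBS cuts.

Denner, Franken, Pellen and Schmidt [1] computed all next-to-leading-order (NLO) corrections to $pp\to e^+e^-\mu^+\mu^-jj+X$. In their two setups, the QCD-induced component makes up 91% and 63% of the leading-order (LO) cross section. In the tails of distributions, the corrections of orders $\mathcal O(\alpha_s^2\alpha^5)$ and $\mathcal O(\alpha_s^3\alpha^4)$ reach $-30\%$ and $-50\%$. Adding or multiplying corrections of this size gives results that differ by roughly a tenth of the LO prediction. The difference belongs to the unknown order $\mathcal O(\alpha_s^3\alpha^5)$.

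Reference [1] built on earlier NLO results for signal and background [2–4], and EW corrections to polarised ZZ scattering have since been added [5]. EW logarithms of amplitudes are known at one loop [6], can be resummed [7, 8], and were recently automated at relative order $\alpha^2$ with next-to-leading-logarithmic accuracy [9]. Mixed QCD–EW logarithms are understood for virtual amplitudes [7, 10] and near partonic threshold [11], and complete mixed corrections exist for lepton-pair production [12].

For cross sections with jets, mixed effects have been estimated from EW corrections at higher jet multiplicity [13] and by multi-jet merging [14]. The multiplicative combination is known to be unreliable when one of the bosons can be soft [15]. To our knowledge, the complete logarithmic structure at relative order $\alpha_s\alpha$ has not been derived for this or any other hadronic cross section with jets.

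We derive it here for the QCD-induced component. Since the cross section includes QCD radiation but no additional W or Z bosons, weak corrections to collinear QCD splittings remain uncancelled. They are the virtual counterpart of weak emission inside parton showers [16]. We obtain their effect by integrating splitting functions, a method used for QCD jet and beam functions in Ref. [17]. The new results are the cross-section formula (3.1) and the functions (3.3)–(3.6).

Our results are analytic and hold in the high-energy limit. They do not include the non-logarithmic term, and we give no new fiducial cross sections.

Section 2 defines the process and contains the derivation and its checks. Section 3 states the results, and Section 4 concludes.

## 2 Description of the calculation

### 2.1 The process

We study
$$pp\to ZZjj+X\to e^+e^-\mu^+\mu^-jj+X\tag{2.1}$$
and count the decays in the powers of $\alpha$, as in Ref. [1]. The Born cross section $\sigma_B$ is that of order $\mathcal O(\alpha_s^2\alpha^4)$. We impose four conditions.

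1. The Z bosons are on shell, transversely polarised and decay inclusively. The other polarisations are mass suppressed in $\sigma_B$.
2. All invariants formed from the incoming partons, the bosons and the tagging jets are of order $Q^2\gg M_W^2$. The jet radius is fixed and the bosons are isolated with a smooth cone [18]. The measurement is flavour blind, involves no smaller scale, and remains infrared (IR) safe for $M_Z\to0$.
3. The measurement is invariant under reflection in a plane containing the beams.
4. The quark-mixing matrix is unity. Third-generation quarks neither appear as external partons nor couple to gluons. Omitting a whole generation in this way is gauge invariant.

The strong coupling and the parton distribution functions (PDFs) are the $\overline{\rm MS}$ quantities of QCD×QED at a scale $\mu\sim Q$. The coupling $\alpha$ is defined in the $G_\mu$ scheme. We write
$$a=\frac{\alpha}{4\pi},\qquad a_s=\frac{\alpha_s}{2\pi},\qquad L_V=\ln\frac{\mu^2}{M_V^2},\qquad V=W,Z,$$
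and use $M$ and $L$ when the distinction between W and Z is immaterial.

With all particles incoming, the weak charge operators are
$$I_k^W\!\cdot I_l^W=\frac{t^1_kt^1_l+t^2_kt^2_l}{s_w^2},\qquad I^Z_k=\frac{t^3_k-s_w^2Q_k}{s_wc_w},\qquad c^V_k=I^V_k\!\cdot I^V_k .\tag{2.2}$$
Thus $c^W=1/(2s_w^2)$ for left-handed quarks and $c^W=2/s_w^2$ for the $W^3$ component of a Z boson. The sum of $c^V$ over the four quark flavours and both chiralities is denoted by $b^V$. We also use
$$p(z)=\frac{1+z^2}{1-z},\qquad \tilde p(z)=z^2+(1-z)^2,\qquad C_F=\tfrac43,\qquad T_R=\tfrac12 .$$

The derivation relies on the standard leading-power factorisation of soft and collinear regions in QCD and in the EW theory [7]. At $\mathcal O(\alpha_s^3\alpha^5)$ there is one more power of $\alpha$ than in $\sigma_B$. If it is carried by a photon, the limit $M\to0$ is smooth by condition 2. Logarithms of $M$ therefore require a soft or collinear W or Z boson. This boson can occur

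- in a loop of an amplitude with Born multiplicity,
- in a loop of an amplitude with one additional parton, or
- as a tree-level exchange between quark lines that interferes with gluon exchange.

This classification refers to momentum regions. It does not require a separation of diagrams into QCD and EW corrections, which would be ambiguous [1].

### 2.2 Details

#### Virtual corrections

After minimal subtraction of gluon and photon singularities, an amplitude with large invariants factorises as [7]
$$|\mathcal M\rangle=U_{\rm low}(\mu,M)\,D(M)\,U_{\rm high}(M,\mu)\,|C(\mu)\rangle .\tag{2.3}$$
Here $|C\rangle$ is the subtracted massless amplitude, a vector in colour and EW space. The factors $U_{\rm high}$ and $U_{\rm low}$ describe evolution in the symmetric Standard Model and in QCD×QED, and $D$ matches the two theories.

At order $a$, the logarithms in (2.3) are [6, 7]
$$S=a\sum_V\Big[-\frac12L_V^2\sum_kc_k^V+2L_V\sum_{k<l}I^V_k\!\cdot I^V_l\,\ln\frac{-s_{kl}-i0}{\mu^2}+\frac32L_V\!\!\sum_{k=q,\bar q}\!c^V_k\Big],\tag{2.4}$$
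with $s_{kl}=(p_k+p_l)^2$. The operator $S$ acts before the projection onto physical external states. At order $aa_s$ there are three possible sources of logarithms.

The first is the product of one-loop terms. The one-loop QCD anomalous dimension is the same in $U_{\rm high}$ and $U_{\rm low}$. It acts only on colour, so it commutes with the $\mathcal O(a)$ terms and cancels between the two evolution factors. What remains is $S$ acting on the one-loop QCD amplitude.

The second would be a mixed soft anomalous dimension or a mixed rapidity logarithm in $D$. Both are fixed by the soft function. Colour and EW Wilson lines commute, and their gauge fields interact only through quark loops, which first connect them at three loops. The soft function therefore factorises at order $aa_s$, and both terms vanish.

The third is the anomalous dimension $\gamma$ of each leg, which changes the squared amplitude by the relative amount $-\gamma L$. In units of $(\alpha_s/4\pi)^2$, the relevant two-loop QCD terms are [19]
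$$\gamma^q\supset C_F^2\big(-\tfrac32+12\zeta_2-24\zeta_3\big),\qquad \gamma^g\supset4C_FT_Rn_f,\qquad \beta_1\supset-4C_FT_Rn_f .$$
Replacing one gluon by $V$ amounts to $C_F^2\to2C_Fc^V$ and $C_Fn_f\to b^V/2$. The resulting relative corrections, in units of $aa_sL_V$, are
$$\begin{aligned}
\text{each quark leg:}&\quad C_Fc^V\gamma_0,\qquad \gamma_0=\tfrac32-12\zeta_2+24\zeta_3,\\
\text{each gluon leg:}&\quad -b^V/2,\\
\text{the factor }\alpha_s^2\text{ in }\sigma_B:&\quad +b^V .
\end{aligned}\tag{2.5}$$
The last line converts the Standard Model coupling in $|C\rangle$ into that of QCD×QED.

The relation between $\gamma^g$ and $\beta_1$ also holds for the $W^3$ and $B$ legs. Each of these comes with exactly one EW coupling in the Born amplitude. Their mixed logarithms therefore cancel against the running of those couplings.

#### Real–virtual corrections

If the additional parton is hard and well separated, the logarithms are given by (2.4) for the seven-particle amplitude. A soft gluon produces nothing new, because the factorisation of the soft function leaves its eikonal current uncorrected.

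Now let two partons become collinear, with $t=|s_{ij}|\ll Q^2$ and arbitrary $t/M^2$. After azimuthal averaging,
$$d\sigma\to a_s\frac{dt}{t}\,dz\,P(z)\Big[d\sigma_B^{\rm weak}+a\sum_Vc^V\,w(t/M_V^2,z)\,d\sigma_B\Big].\tag{2.6}$$
Here $P$ is the tree-level splitting function and $c^V$ belongs to the quark line in the splitting. The first term contains the one-loop weak correction to the Born channel and is treated by ordinary NLO QCD subtraction. The second term is the weak correction to the splitting itself.

The function $w$ is a ratio of collinear matrix elements with the same Wilson lines, so it does not depend on $Q$. It vanishes as a power of $t$ for $t\ll M_V^2$, where $V$ decouples. It also vanishes when an emitted gluon becomes soft. For $t\gg M_V^2$ it tends to a polynomial $w_\infty$ in $\ell=\ln(t/M_V^2)$. Consequently, for $M\ll\Lambda\ll Q$,
$$\int_0^{\Lambda^2}\frac{dt}{t}\,w=\int_0^{\ln(\Lambda^2/M_V^2)}d\ell\;w_\infty(\ell,z)+\text{const}.\tag{2.7}$$
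All logarithms thus follow from $w_\infty$, provided its constant term is kept.

For $t\gg M^2$, Eq. (2.3) applies to the amplitudes both with and without the splitting. At the scale $M_V$, the one-loop contribution of $V$ to $D$ is a sum of constants, one for each leg. The constant is $ac^V(9/4-5\zeta_2/2)$ for a quark and zero for a gluon [7]. The correction to the splitting amplitude is therefore the massless Abelian one-loop correction, minimally subtracted at $M_V$, plus the constants of the daughters minus that of the parent.

*Parent quark.* The matching constants cancel. The massless one-loop splitting function [20] is given in Eq. (33) of Ref. [17]. Setting $C_A=0$ there and replacing the loop coupling by $ac^V$ gives
$$\frac{P^{(1)}}{P^{(0)}}=2ac^V\Big(\frac{\mu^2}{t}\Big)^{\epsilon}\Big\{\frac{2}{\epsilon^2}\Big[1-{}_2F_1\big(1,-\epsilon;1-\epsilon;1-\tfrac1z\big)\Big]-\frac1{p(z)}\Big\}+\mathcal O(\epsilon),$$
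where $z$ is the momentum fraction of the daughter quark. The square bracket equals $\epsilon\ln z+\epsilon^2\,{\rm Li}_2(1-1/z)+\mathcal O(\epsilon^3)$. Hence
$$w_\infty=4\,{\rm Re}\Big[-\ell\ln z+{\rm Li}_2\big(1-\tfrac1z\big)\Big]-\frac{2}{p(z)} .\tag{2.8}$$

In the final state $P=C_Fp(z)$. We use ${\rm Li}_2(1-1/z)=-{\rm Li}_2(1-z)-\frac12\ln^2z$ and
$$\int_0^1\! p\ln z=\tfrac54-2\zeta_2,\qquad\int_0^1\! p\ln^2z=4\zeta_3-\tfrac94,\qquad\int_0^1\! p\,{\rm Li}_2(1-z)=2\zeta_3-\tfrac32\zeta_2+\tfrac{13}8\tag{2.9}$$
to find
$$\int_0^1dz\,Pw_\infty=C_F\big[(8\zeta_2-5)\,\ell-4+6\zeta_2-16\zeta_3\big].\tag{2.10}$$

In the initial state, let $x$ be the momentum fraction entering the hard process. Crossing sets $z=1/x$ for $q\to q$ and $z=(x-1)/x$ for $g\to q$. With ${\rm Re\,Li}_2(y)=2\zeta_2-\frac12\ln^2y-{\rm Li}_2(1/y)$ for $y>1$, Eq. (2.8) becomes $Pw_\infty=2u(x)\,\ell+v(x)$, where
$$\begin{aligned}
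u_{qq}&=2C_F\,p(x)\ln x, & v_{qq}&=C_F\big[4p(x)\,{\rm Li}_2(1-x)+2x\big],\\
u_{qg}&=2T_R\,\tilde p(x)\ln\frac{x}{1-x}, & v_{qg}&=T_R\Big\{4\tilde p(x)\big[2\zeta_2-\tfrac12\ln^2(1-x)-{\rm Li}_2(1-x)\big]-2x\Big\}.
\end{aligned}\tag{2.11}$$

*Parent gluon.* The two quark legs form a weak singlet, so exchanges with the other legs cancel and the vector form factor remains. For space-like momentum transfer, its subtracted massless value is $ac^V(-\ell^2+3\ell-8+\zeta_2)$. We add two matching constants and, in the time-like case, continue $\ell\to\ell-i\pi$. This gives
$$w_\infty=-2\times\begin{cases}\ell^2-3\ell+\frac72+4\zeta_2,&\text{initial-state }q\to g,\\[2pt] \ell^2-3\ell+\frac72-2\zeta_2,&\text{final-state }g\to q\bar q .\end{cases}\tag{2.12}$$

In the final state, each flavour and chirality has the weight $\int dz\,T_R\,\tilde p/2=1/6$. In the initial state, helicities must be kept because both $c^V$ and $\sigma_B$ violate parity. A quark or antiquark of helicity $h'$ yields a gluon of helicity $h$ with the kernel $P_{hh'}$, where
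$$P_{hh}=\frac{C_F}{x},\qquad P_{h,-h}=C_F\frac{(1-x)^2}{x}.\tag{2.13}$$

Space-like one-loop splittings contain one further term, which depends on the charges of the non-collinear particles [21]. It is purely absorptive. In QCD it cancels in the colour sum, but that argument is unavailable here because isospin is not summed.

We use time reversal instead. It implies that the interference of an absorptive part with a tree amplitude is odd under reversal of all momenta and spins [22]. Up to a rotation, this operation is the reflection of condition 3 at fixed helicities. The term therefore integrates to zero, and we have omitted it from (2.6).

#### Interference with weak-boson exchange

A tree-level weak propagator can produce a logarithm only in a region that would be singular for a massless boson. Suppose the boson enters the hard process, or creates a soft or collinear quark pair that stems from a gluon in the conjugate amplitude. Then a colour singlet interferes with a colour octet, and the factorised contribution vanishes.

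With at most two additional partons, the only remaining region is the triple-collinear splitting $q\to qq'\bar q'$, with the fermion lines connected differently in the two amplitudes. For Z exchange $q'=q$, and for W exchange $q'$ is the isospin partner of $q$. We denote this flavour by $q_V$.

For virtualities $M^2\ll t\ll Q^2$, the integrand is the identical-quark interference of QCD [23], which also involves a single chirality. It has no subdivergences. In units of $a_s^2C_F(C_F-C_A/2)\,dt/t$, its final-state integral is [24]
$$\kappa=\tfrac{13}4-3\zeta_2+2\zeta_3 .\tag{2.14}$$
For an incoming quark, the kernels for a quark or an antiquark to enter the hard process are, respectively [25],
$$\begin{aligned}
X(x)&=-p(x)\big[2{\rm Li}_2(1-x)+\ln^2x+\tfrac32\ln x\big]-\tfrac72(1+x)\ln x-8+7x,\\
Y(x)&=p(-x)\big[\ln^2x-4{\rm Li}_2(-x)-4\ln x\ln(1+x)-2\zeta_2\big]+2(1+x)\ln x+4(1-x).
\end{aligned}\tag{2.15}$$

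Either of the two gluons can be replaced by $V$, and the colour factor is then $C_F$. Since $\alpha/2\pi=2a$, the prefactor becomes
$$a_s^2\,C_F\big(C_F-\tfrac12C_A\big)\;\to\;4aa_sC_Fc^V .\tag{2.16}$$
For W exchange only one of the two replacements is allowed by flavour, but the identical-particle factor $1/2$ is absent, so (2.16) still holds. The integrand is symmetric in the two quarks, so $X$ is shared equally between the flavours $q$ and $q_V$. The integral over $t$ supplies one power of $L_V$.

### 2.3 Validation

We have carried out four analytic checks.

*Known virtual results.* If the angular term is dropped and a photon of mass $M_W$ is added, (2.4) reproduces the logarithmic approximation of Ref. [1]. For two quark legs, (2.5) corresponds to the amplitude coefficient $(3-4\pi^2+48\zeta_3)L$ in units of $C_Fc^V\alpha\alpha_s/(4\pi)^2$. This agrees with the explicit two-loop result in Eq. (6) of Ref. [10]. The first line of (2.12) agrees with Eq. (1) of the same reference.

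*Collinear limit of $S$.* Using $\sum_kI^V_k|\mathcal M\rangle=0$, a splitting changes $2\,{\rm Re}\,S$ by
$$-4ac^VL_V\ln|z|\qquad\text{or}\qquad-2ac^V\Big[L_V^2+2L_V\ln\frac t{\mu^2}-3L_V\Big]\tag{2.17}$$
for a parent quark or gluon, respectively. These are exactly the $L_V$-dependent terms that follow from (2.8) and (2.12).

*Unitarity for a gluon jet.* Once real $V$ emission is added to $g^*\to q\bar q$, the relative correction is the familiar $3\alpha c^V/4\pi=3ac^V$. With the weight $1/6$ per flavour and chirality, this gives $aa_sb^VL_V/2$. It cancels the gluon term in (2.5), as it must.

*Unitarity for a quark jet.* Consider the decay of a colour-singlet vector current of virtuality $Q^2=\mu^2$ into quarks coupled to one massive Abelian boson. The logarithms derived above must cancel against those of real boson emission, which can be computed from different ingredients. We normalise to the NLO QCD rate and quote coefficients of $aa_sC_Fc^V$.

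The three-parton distribution in the quark energy fractions is
$$d\rho=\frac{x_1^2+x_2^2}{(1-x_1)(1-x_2)}\,dx_1dx_2 .$$
We impose $1-x_i>e^\eta$ with $\eta=\ln(\Lambda^2/\mu^2)$ and set $y=x_1+x_2-1$. Using (2.9) and $\int_0^1 p\ln z\ln(1-z)=2\zeta_3+\frac32\zeta_2-3$, we find for $\eta\to-\infty$
$$\begin{aligned}
I_1&=\int d\rho\,\ln y=(4\zeta_2-\tfrac52)\eta+4\zeta_3+3\zeta_2-\tfrac92,\\
I_2&=\int d\rho\,\ln x_1=(2\zeta_2-\tfrac54)\eta+4\zeta_3+\tfrac32\zeta_2-\tfrac{29}8 .
\end{aligned}$$

By (2.4), resolved gluons contribute $-4LI_1$. Each of the two jets adds the integral of (2.10) up to $\ell=L+\eta$, together with $(\gamma_0+4\kappa)L$. The terms proportional to $L\eta$ cancel, and the logarithms without real bosons are
$$\delta_{\rm no\,V}=(8\zeta_2-5)L^2+(39-48\zeta_2+16\zeta_3)L .\tag{2.18}$$

We split real emission at a boson energy fraction $x_0$ with $M/Q\ll x_0\ll1$. Below $x_0$ the emission is eikonal. Its logarithmic dependence on the $q\bar q$ opening angle is $4ac^VL\ln[(1-\cos\theta)/2]$, where $(1-\cos\theta)/2=y/(x_1x_2)$. The angle-independent part drops out in the normalisation, so
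$$\delta_{\rm soft}=4L(I_1-2I_2)=(11-16\zeta_3)L .\tag{2.19}$$

Above $x_0$, the logarithms follow from the evolution of the boson fragmentation function:
$$\delta_{\rm frag}=4\int_{x_0}^1\!dx\,\Big[\tfrac12L^2\,p_+\otimes P_\gamma+L\big(P_\gamma^{(1)}+C_q\otimes P_\gamma+p_+\otimes d\big)\Big].$$
Here $P_\gamma(x)=p(1-x)$, and $d=-P_\gamma\ln(1-x)-2x$ is the initial condition for a massive boson. The normalised coefficient function and the two-loop kernel are [26]
$$\begin{aligned}
C_q={}&\Big[p(z)\ln\big(z^2(1-z)\big)-\frac{3}{2(1-z)}+\frac52-\frac32z\Big]_+,\\
P^{(1)}_\gamma={}&-\tfrac12+\tfrac92x+\big(\tfrac x2-8\big)\ln x+2x\ln(1-x)+\big(1-\tfrac x2\big)\ln^2x\\
&+P_\gamma\big[\ln^2(1-x)+4\ln x\ln(1-x)+8{\rm Li}_2(1-x)-8\zeta_2\big].
\end{aligned}$$

If $\int_0^1A=0$ and $xB(x)\to B_0$ at small $x$, then $\int_{x_0}^1A\otimes B\to B_0\int_0^1A\ln z$. We have $B_0=2$ for $P_\gamma$ and $B_0=0$ for $d$. The remaining integrals are
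$$\int_0^1P^{(1)}_\gamma=\tfrac{27}4+6\zeta_2-20\zeta_3,\qquad\int_0^1C_q\ln z=-\tfrac{77}8+3\zeta_2+10\zeta_3 ,$$
and therefore
$$\delta_{\rm frag}=(5-8\zeta_2)L^2+(48\zeta_2-50)L .\tag{2.20}$$

The sum of (2.18), (2.19) and (2.20) is zero. This tests the virtual, real–virtual and interference contributions together, separately in their rational, $\zeta_2$ and $\zeta_3$ parts.

The initial-state single-logarithmic kernels have no separate test of this kind. They follow by crossing from the same splitting functions.

## 3 Analytic results

### 3.1 Input parameters

The results depend on the EW parameters through the charges (2.2) and their sums
$$b^W=\frac{2}{s_w^2},\qquad b^Z=\frac1{s_w^2}+\frac{11}{9c_w^2}-\frac{20}9 .$$
The input of Ref. [1] corresponds to $s_w^2\approx0.223$ and $a\approx6.0\times10^{-4}$, so that $b^W+b^Z\approx12.8$. The individual quark charges are:

| | $u_L$ | $d_L$ | $u_R$ | $d_R$ |
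|---|---|---|---|---|
| $c^W+c^Z$ | 2.95 | 3.29 | 0.13 | 0.03 |

### 3.2 Cross sections

Take the NLO QCD correction to the QCD-induced process with massless bosons, written with dipole subtraction [27]. Replace every amplitude $|\mathcal M\rangle$ by $(1+S)|\mathcal M\rangle$ and keep the term linear in $S$, denoted by $[\dots]_S$. We define
$$\sigma_S(\Lambda)=\int_{n+1}\Theta_\Lambda\,\big[d\sigma_{\rm real}-d\sigma_{\rm dipole}\big]_S+\int_n\Big[d\sigma_{\rm virt}+\int_1d\sigma_{\rm dipole}+d\sigma_{\rm PDF}\Big]_S ,$$
where $d\sigma_{\rm PDF}$ is the collinear counterterm and $\Theta_\Lambda$ requires $|s_{ij}|>\Lambda^2$ for every pair of partons. Since $S$ commutes with colour, the IR poles cancel as in pure QCD.

**Main result.** Under the conditions of Section 2.1, and with $\eta=\ln(\Lambda^2/\mu^2)$,
$$\boxed{\;\sigma_{\alpha_s^3\alpha^5}=\lim_{\Lambda\to0}\Big\{\sigma_S(\Lambda)+aa_s\sum_V\big[K_V(L_V+\eta)-K_V(\eta)\big]\Big\}+\mathcal O(L^0)\;}\tag{3.1}$$
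up to terms suppressed by powers of $M/Q$. The cubic polynomial $K_V$ is
$$K_V(\lambda)=\sum_{\rm channels}\Big\{\big[b^V\lambda+J_{j_1}+J_{j_2}\big]\,\sigma_B[f_1,f_2]+\sigma_B[\delta f_1,f_2]+\sigma_B[f_1,\delta f_2]\Big\}.\tag{3.2}$$
The sum runs over the flavours and helicities of the four Born partons, of which $j_1$ and $j_2$ are outgoing. The quantity $\sigma_B[f_1,f_2]$ is the Born cross section of one such channel, including the spin-average factor $1/4$, convolved with the indicated PDFs.

The functions for outgoing partons are
$$J_q=C_Fc_q^V\Big[\big(4\zeta_2-\tfrac52\big)\lambda^2+\big(\tfrac{21}2-18\zeta_2+16\zeta_3\big)\lambda\Big],\tag{3.3}$$
$$J_g=-b^V\Big[\tfrac19\lambda^3-\tfrac12\lambda^2+\big(\tfrac53-\tfrac23\zeta_2\big)\lambda\Big].\tag{3.4}$$
Those for incoming partons are
$$\begin{aligned}
\delta f_q=c_q^V\Big\{&(\lambda^2u_{qq}+\lambda v_{qq})\otimes f_q+(\lambda^2u_{qg}+\lambda v_{qg})\otimes f_g\\
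&+C_F\lambda\big[\gamma_0f_q+2X\otimes(f_q+f_{q_V})+4Y\otimes f_{\bar q_V}\big]\Big\},
\end{aligned}\tag{3.5}$$
$$\delta f_{g,h}=-\Big[\tfrac23\lambda^3-3\lambda^2+(7+8\zeta_2)\lambda\Big]G^V_h-\tfrac12b^V\lambda f_g,\qquad G^V_h=\sum_{i,h'}c^V_{i,h'}\,P_{hh'}\otimes f_i .\tag{3.6}$$
The index $i$ runs over quarks and antiquarks. An antiquark carries the charge $c^V$ of the quark with opposite helicity, and its functions follow from (3.3) and (3.5) by exchanging quarks and antiquarks.

**Derivation.** Choose $M\ll\Lambda\ll Q$. The terms that contain $S$ in the virtual corrections, and in the subtracted real corrections above the cut, form $\sigma_S(\Lambda)$. Below the cut, the first term of (2.6) cancels against the dipoles, and the second is integrated with (2.7) up to $\lambda=L_V+\eta$. The remaining logarithms are (2.5) and the interference (2.14)–(2.16). Collecting them leg by leg gives:

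- For an outgoing quark, (2.10) supplies the quadratic term of (3.3). The linear coefficient is $(-4+6\zeta_2-16\zeta_3)+\gamma_0+4\kappa=\frac{21}2-18\zeta_2+16\zeta_3$.
- For an outgoing gluon, the second line of (2.12) is integrated with weight $b^V/6$. Adding $-b^V\lambda/2$ gives (3.4).
- For an incoming quark, the first line of (3.5) is the integral of (2.11). The second line contains (2.5) and (2.15).
- For an incoming gluon, the first line of (2.12), together with (2.13) and (2.5), gives (3.6).

Subtracting $K_V(\eta)$ changes only terms that are independent of $M$. By (2.17), the derivative of $\sigma_S$ with respect to $\eta$ is $-aa_s\sum_V[K_V'(L_V+\eta)-K_V'(\eta)]$, up to powers of $\Lambda/Q$. The braces in (3.1) are therefore independent of $\Lambda$ up to such powers. They contain only massless amplitudes, so the limit $\Lambda\to0$ can be taken. This establishes (3.1).

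Evaluating (3.1) requires no two-loop amplitude and no EW loop. The only process-specific ingredients are tree-level and one-loop QCD amplitudes for a pair of massless EW bosons with jets.

Charged bosons enter only the coefficient of the single logarithm. The $L_V^2$ part of $\sigma_S$ is the known $\mathcal O(\alpha_s^3\alpha^4)$ calculation with modified couplings. In it, $c^V$ multiplies each quark leg, and $c^W$ acting on a Z leg replaces its quark coupling $I^Z$ by $2c_wt^3/s_w^3$.

### 3.3 Differential distributions

Equation (3.1) holds in every bin that satisfies the conditions of Section 2.1. Since $\sigma_S$ is at most quadratic in $L_V$, the leading term is
$$\frac{d\sigma_{\alpha_s^3\alpha^5}}{d\sigma_B}=-aa_s\sum_VL_V^3\,\Big\langle\frac{b^V}{9}\,n_g+\frac23\sum_{\text{incoming }g}\frac{G^V_h}{f_g}\Big\rangle+\mathcal O(L^2).\tag{3.7}$$
Here $n_g$ is the number of outgoing gluons, and the average is taken with the Born weight in the bin.

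For positive PDFs, every term in the average is non-negative. The cubic logarithm is thus strictly negative whenever channels with gluons contribute. In the inclusive setup of Ref. [1], these channels supply 79% of the QCD-induced LO cross section.

The additive combination of NLO corrections has no term of this order. The multiplicative combination has at most $L^2$, because the NLO QCD factor at $\mu\sim Q$ stays finite for $M\to0$. Neither reproduces the leading logarithm at $\mathcal O(\alpha_s^3\alpha^5)$.

This failure occurs with both bosons hard and isolated, so it differs from the one discussed in Ref. [15]. It requires a gluon in the Born process, and therefore has no analogue in the corrections to quark–antiquark annihilation into leptons [12].

The formulae also indicate the size of the collinear terms. Take $\alpha_s=0.09$ and $\lambda=5$ for both bosons, which corresponds to $\Lambda\approx1$ TeV. Then $aa_s\sum_VJ$ is about $+0.35\%$ for a left-handed up-quark jet and $-0.05\%$ for a gluon jet. In the gluon case the cubic term alone gives $-0.15\%$, so the subleading logarithms are essential at LHC energies. These numbers refer to single legs, and their dependence on $\Lambda$ is compensated by $\sigma_S$.

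## 4 Conclusion

At high energies, predictions for the irreducible background to VBS into Z bosons depend on how QCD and EW corrections are combined. We have determined all EW logarithms at the order that governs this combination, $\mathcal O(\alpha_s^3\alpha^5)$, which is one order beyond the full NLO result of Ref. [1]. The calculation includes real QCD radiation and the interference with weak-boson exchange.

The result consists of an NLO QCD calculation with the one-loop Sudakov operator inserted, and of four closed-form functions for incoming and outgoing quarks and gluons. These functions do not depend on the hard process. The gluon functions contain a cubic logarithm that the usual combinations of NLO corrections miss. At TeV scales, the final-state functions amount to a few per mille or less per jet.

The formula does not cover tagging jets with transverse momenta near or below $M_W$, which contribute substantially with the cuts of Ref. [1]. The non-logarithmic term, third-generation quarks coupled to gluons, and the $\mathcal O(\alpha_s\alpha^7)$ corrections to the signal also remain to be computed. For selections with hard jets, Eq. (3.1) can be evaluated with existing one-loop QCD tools.
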